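\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{Bifurcation Mechanism Design Beyond $2\times2$ Games --\\ From Optimal Cooling Schedules to Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A temporary change in how much learning agents explore can move them permanently from one equilibrium to another. Yang, Piliouras and Basanta turned this effect into mechanisms for $2\times2$ coordination games. We ask how far such mechanisms extend. For two-action coordination games with any number of players, we give a necessary and sufficient condition for a \emph{hysteresis mechanism} to select the greatest equilibrium. When it holds, each player needs to be heated once and cooled once. For $2\times2$ coordination games we give an \emph{optimal control mechanism} whose long-run welfare is the best possible among all temperature schedules. Finally, we show that no effective criterion covers all games. If we drop any one of our three hypotheses (two actions, coordination, greatest equilibrium), then it is undecidable whether the socially optimal equilibrium can be selected, even for games of a fixed size.
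\end{abstract}

\section{Introduction}

A system with several stable states remembers its past. If we push a parameter until the current state loses stability and then restore the parameter, the system need not come back. For a population locked into a poor convention this memory is useful, because a short intervention can have a lasting benefit.

In Boltzmann Q-learning the natural parameter is the \emph{temperature} of an agent, which measures how much it explores. A designer can influence it through a flat tax, without favoring any action \cite{wolpert}. Yang, Piliouras and Basanta \cite{ypb} built two mechanisms on this observation, both for $2\times2$ coordination games. If the social optimum is an equilibrium, their hysteresis mechanism selects it, apart from an exceptional case \cite[Theorem~4]{ypb}. Otherwise their optimal control mechanism finds a state that improves on the pure equilibria \cite[Theorem~5]{ypb}. The later selection results that we know of still concern one or two populations with two actions each \cite{lscp,lp}.

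\medskip
\emph{Our goal} is to understand what temperature control can achieve in games of any size. Two difficulties arise. With many players we can no longer read the answer off a bifurcation diagram. Moreover, such a diagram only describes a designer who waits for the system to settle. To prove that a mechanism is optimal, or that none exists, we must also account for designers who act quickly, oscillate, or react to the state.

\subsection*{Our contribution.}

\emph{Hysteresis mechanisms.} Consider a coordination game with $n$ players and actions $\pm1$. Start with everyone playing uniformly, and repeatedly commit to $+1$ the players who strictly prefer it. We prove that the greatest equilibrium, if it is strict, can be selected from every initial state if and only if this cascade contains all of its $+1$ players (Theorem~\ref{thm:hyst}). The mechanism changes the temperatures at most $n+2$ times. The impossibility holds against all schedules. For $n=2$ we recover \cite[Theorem~4]{ypb}.

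\emph{Optimal control mechanisms.} We determine the optimal long-run welfare in $2\times2$ coordination games, and in $n$-player coordination games with monotone welfare (Theorem~\ref{thm:opt}). The optimum can be strictly larger than the welfare reached in \cite[Theorem~5]{ypb}.

\emph{The limit of the theory.} One would like a criterion of this kind for every game and every socially optimal equilibrium. We prove that no effective one exists (Theorem~\ref{thm:undec}). For two-action coordination games with a fixed number of players and an arbitrary target, the question is equivalent to the halting problem. For supermodular games with two players and a fixed number of actions, it is undecidable even when the target is the greater of only two pure equilibria.

\section{Preliminaries}

\subsection{Game Theory Basics: coordination games}

A finite game has players $1,\dots,n$ and payoffs $u_i$, extended multilinearly to mixed strategies. A \emph{state} $x$ is a mixed strategy profile. In the \emph{uniform state} every player mixes uniformly. A pure profile $s$ is a \emph{strict equilibrium} if each $s_i$ is the unique best response to $s_{-i}$.

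In a \emph{two-action game} the actions are $\pm1$, and we describe a state by the vector $m\in[-1,1]^n$ of expected actions. The incentives are given by
\[
g_i(m)=\tfrac12\big(u_i(+1,m_{-i})-u_i(-1,m_{-i})\big).
\]
This is a multilinear polynomial that does not involve $m_i$. Any family of such polynomials comes from a game, for example from $u_i=m_ig_i$. If $G=\max_{i,m}|g_i(m)|$, then each $g_i$ is $nG$-Lipschitz in the maximum norm. We compare vectors coordinatewise. We write $\one_U$ for the indicator vector of $U$, so in the state $\one_U$ the players in $U$ choose $+1$ and the others mix uniformly.

\begin{definition}[Coordination game]
A two-action game is a \emph{coordination game} if each $g_i$ is nondecreasing in every variable. More generally, a game with action sets $\{\pm1\}^d$ is \emph{supermodular} if a player's gain from raising one of its coordinates is nondecreasing in all other coordinates of the profile. A pure equilibrium is the \emph{greatest} one if it lies above all pure equilibria.
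\end{definition}

By a \emph{$2\times2$ coordination game} we mean, as in \cite{ypb}, a game whose payoff matrices have diagonal forms $\mathrm{diag}(a_X,b_X)$ and $\mathrm{diag}(a_Y,b_Y)$ with positive entries. Writing $m=(a,b)$, we have
\begin{equation}\label{eq:2x2}
g_1=\alpha(b-b^*),\quad g_2=\beta(a-a^*),\qquad a^*=\frac{b_Y-a_Y}{a_Y+b_Y},\quad b^*=\frac{b_X-a_X}{a_X+b_X},
\end{equation}
with $\alpha,\beta>0$. The point $(a^*,b^*)$ is the mixed equilibrium.

\subsection{Efficiency of an equilibrium}\label{sec:eff}

The \emph{social welfare} is $SW=\sum_iu_i$. Given a strict equilibrium $s$ and $n\ge2$, let us pay player $i$ a bonus $M$ whenever the others play $s_{-i}$. No payoff difference between a player's actions changes. At $s$ everyone receives the bonus, and at any other pure profile at most one player does. So for large $M$ the profile $s$ is the unique social optimum. Selecting a socially optimal strict equilibrium is therefore no easier than selecting an arbitrary one.

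\section{Our Model}

\subsection{Q-learning Dynamics}

We use the dynamics of \cite{ypb} with $n$ players. For any two actions $p,q$ of player $i$, it reads
\begin{equation}\label{eq:dyn}
\frac{d}{dt}\ln\frac{x_{ip}}{x_{iq}}=u_i(p,x_{-i})-u_i(q,x_{-i})-T_i\ln\frac{x_{ip}}{x_{iq}}.
\end{equation}
Initial states are always interior. For constant positive temperatures $T_i$, the rest points are the quantal response equilibria (QREs) \cite{mp}. In a two-action game we put $m_i=\tanh z_i$, and \eqref{eq:dyn} becomes
\begin{equation}\label{eq:z}
\dot z_i=g_i(m)-T_iz_i .
\end{equation}

\subsection{Temperature Schedules}

A \emph{schedule} is a locally bounded measurable function $T:[0,\infty)\to[0,\infty)^n$. It may depend on the initial state, so feedback rules are included.

\begin{definition}
A strict equilibrium $s$ is \emph{selectable} if for every initial state there is a schedule under which $x(t)\to s$. The optimal welfare from $x^0$ and the optimal guarantee are
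\[
\OPT(x^0)=\sup_T\ \limsup_{t\to\infty}\frac1t\int_0^tSW(x(t'))\,dt',\qquad \OPT=\inf_{x^0}\OPT(x^0).
\]
\end{definition}

All functions of time that we differentiate are locally Lipschitz, and statements about derivatives hold almost everywhere. Two such functions have equal derivatives at almost every time at which they agree. This is how we differentiate maxima and minima.

\section{Hysteresis Effect and Reachability Analysis}

\subsection{Hysteresis effect with many players: An example}

\begin{example}\label{ex:path}
Place $n\ge3$ players on a path, with $g_1=m_2+\frac12$ and $g_i=m_{i-1}+m_{i+1}-\frac12$ for $i\ge2$, where $m_{n+1}=0$. Both $\one$ and $-\one$ are strict equilibria. Against uniform play, everyone except player~$1$ prefers $-1$. Nevertheless we can reach $\one$. First heat everyone until play is almost uniform. Then cool player~$1$, who moves to $+1$. Now $g_2\approx\frac12$, so we can cool player~$2$, and so on along the path.
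\end{example}

We now show that both features of this example are general. Nothing is lost by starting with a reset to uniform play. In a coordination game, no schedule pushes the players higher than this order of cooling does.

\subsection{General games}

\begin{lemma}\label{lem:reset}
For a strict equilibrium $s$ of a finite game, the following are equivalent.
\begin{enumerate}
\item $s$ is selectable.
\item $s$ is in the closure of the set of states reachable from the uniform state.
\item For each compact set of interior states, a single schedule leads from all of them to $s$. It has finitely many constant pieces and ends with $T=0$.
\end{enumerate}
For rational payoffs, the set of selectable instances is recursively enumerable.
\end{lemma}

\begin{proof}
Clearly $3\Rightarrow1\Rightarrow2$. Choose a rational $\eta>0$ such that on $B=\{x: x_{is_i}>1-\eta\text{ for all }i\}$ each $s_i$ beats the other actions by a fixed margin. At $T=0$ the ratios $x_{ip}/x_{is_i}$, $p\ne s_i$, decay exponentially on $B$. So $B$ is forward invariant and its points converge to $s$.

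Under 2, some schedule leads from the uniform state into the open set $B$. By Gronwall's inequality, the state at a fixed time depends continuously on the initial state and on $T\in L^1$. Hence a rational step function leads a whole neighborhood of the uniform state into $B$. Precede it by one unit of time in which all temperatures equal $H$. By \eqref{eq:dyn}, a large $H$ maps the given compact set into that neighborhood. This proves 3.

To recognize selectable instances, enumerate the rational step functions, integrate \eqref{eq:dyn} from the uniform state with increasing certified precision, and accept when some endpoint is certified to lie in $B$.
\end{proof}

\subsection{Coordination Games}

\begin{definition}[Cascade]
In a coordination game, let $U_0=\emptyset$ and $U_r=\{i: g_i(\one_{U_{r-1}})>0\}$. By monotonicity these sets increase. The \emph{cascade} is $U=U_n$.
\end{definition}

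Let $\Delta>0$ satisfy $\Delta\le G$, and $\Delta\le g_i(\one_{U_{r-1}})$ for all $r\ge1$ and $i\in U_r$. (We ignore the trivial case $G=0$.) Put $\delta=\Delta/(2nG)$ and $H=2G/\delta$. Consider the following schedule.
\begin{enumerate}
\item[(a)] Raise all temperatures to $H$, and wait until $e^{-Ht}\|z(0)\|_\infty\le\delta/2$.
\item[(b)] For $r=1,\dots,n$, reduce the temperatures in $U_r$ to $0$ and wait at least $\frac2\Delta\ln\frac2\delta$.
\end{enumerate}

\begin{proposition}\label{prop:cascade}
In a coordination game the following statements are true.
\begin{enumerate}
\item If $m(0)\le\one_U$, then $m(t)\le\one_U$ for all $t$ under every schedule.
\item After (a) and (b) we have $m\ge\one_U-\delta\one$, for as long as the temperatures are left unchanged.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $e$ be the largest of $0$ and the $z_j$ with $j\notin U$. For $j\notin U$ we have $g_j(\one_U)\le0$. So when $e=z_j>0$, we get $\dot e\le g_j(m)\le nGe$. Since $e(0)=0$, Gronwall's inequality gives part~1.

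At temperature $H$ we have $|z_i(t)|\le e^{-Ht}|z_i(0)|+G/H$. So after (a), a player keeps $|z_i|\le\delta$ until it is cooled. Suppose that round $r$ starts in the set $\{m\ge\one_{U_{r-1}}-\delta\one\}$. On this set $g_i\ge\Delta-nG\delta=\Delta/2$ for all $i\in U_r$. Hence the state stays in the set, and these $z_i$ grow at rate at least $\Delta/2$. Since $\delta+\artanh(1-\delta)\le\ln(2/\delta)$, the round ends with $m\ge\one_{U_r}-\delta\one$, however long it lasts. Induction gives part~2.
\end{proof}

\section{Mechanism Design}

\subsection{Hysteresis Mechanism: Heat Once, Cool Once}

\begin{theorem}[Hysteresis Mechanism]\label{thm:hyst}
Let $s$ be the greatest equilibrium of an $n$-player two-action coordination game, and suppose that it is strict. Then $s$ is selectable if and only if
\[
\{i: s_i=+1\}\subseteq U.
\]
In that case it is selected by steps (a) and (b), with $\Delta\le\min_i|g_i(s)|$, followed by
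\begin{enumerate}
\item[(c)] Reduce all remaining temperatures to $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $s_i=+1$ for some $i\notin U$, then from the uniform state we have $m_i(t)\le0$ forever, by Proposition~\ref{prop:cascade}. So $s$ is not selectable.

Otherwise step (c) starts in the set $\{m\ge s-\delta\one\}$. On this set $g_i\ge\Delta/2$ whenever $s_i=+1$. So the state stays there, and $m_i\to1$ for these players.

For the other players we use the usual iteration from the top \cite{mr}. Let $s^0=\one$. Let $s^{r+1}_i=+1$ if $g_i(s^r)\ge0$, and $s_i^{r+1}=-1$ otherwise. These profiles decrease, stay above $s$, and stop at an equilibrium, which must be $s$. If $\limsup m(t)\le s^r$ and $g_i(s^r)<0$, then $z_i\to-\infty$. By induction $\limsup m(t)\le s^r$ for every $r$. Hence $m(t)\to s$.
\end{proof}

The criterion takes $n^2$ evaluations of the $g_i$. Reversing all signs gives the criterion for the least equilibrium. So the theorem covers every consensus target. It also covers a strict equilibrium that is the unique social optimum, provided each $u_i$ is nondecreasing in the actions of the others. Indeed, in that case the greatest equilibrium is the best one for every player \cite{mr}.

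In a $2\times2$ coordination game the theorem says that $\one$ is selectable exactly when $a_X>b_X$ or $a_Y>b_Y$. Likewise $-\one$ is selectable exactly when $a_X<b_X$ or $a_Y<b_Y$. Apart from ties, this is the condition of \cite[Theorem~4]{ypb}.

\subsection{Optimal Control Mechanism: The Best Long-Run Welfare}

Consider a $2\times2$ coordination game with $(a^*,b^*)\ne(0,0)$. The QREs lie in the set
\[
S=\{m: m_1g_1(m)\ge0,\ m_2g_2(m)\ge0\},
\]
which was described in \cite{ypb,lp}. After exchanging the players or reversing both signs, there are two cases.
\begin{itemize}
\item \emph{Conflict:} $a^*>0>b^*$. Then $S$ is the union of the rectangles $[-1,0]\times[-1,b^*]$, $[0,a^*]\times[b^*,0]$ and $[a^*,1]\times[0,1]$.
\item \emph{Agreement:} $a^*,b^*\le0$. Then $S$ is the union of the rectangles $[-1,a^*]\times[-1,b^*]$ and $[0,1]^2$. If $a^*b^*=0$, it also contains the segment of an axis that joins them.
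\end{itemize}
Since $SW$ is bilinear, its maximum on $S$ is attained at one of at most ten corners.

\begin{theorem}[Optimal Control Mechanism]\label{thm:opt}
\leavevmode
\begin{enumerate}
\item In an $n$-player coordination game in which $SW$ is nondecreasing, $\OPT=SW(\one_U)$.
\item In a $2\times2$ coordination game as above, with arbitrary welfare, $\OPT(x^0)\le\max_SSW$ for every $x^0$.
\item In the conflict case, equality holds for every $x^0$.
\item In the agreement case, equality holds for $x^0$ near $-\one$. For $x^0$ near $\one$ we have $\OPT(x^0)=\OPT=\max_{[0,1]^2}SW$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 follows from Proposition~\ref{prop:cascade} by letting $\Delta\to0$. Part 2 is proved in Appendix~\ref{app:opt}. In the agreement case $g_1,g_2\ge0$ on $[0,1]^2$, so this square is invariant under every schedule. This gives the remaining upper bound.

For the mechanism, note that $g_i/z_i>0$ in the interior of each rectangle. So the system follows any sufficiently slow path $z(t)$ in that interior under the positive temperatures $T_i=(g_i-\dot z_i)/z_i$. Near the endpoint $\hat z$, the feedback $T_i=(g_i+z_i-\hat z_i)/z_i$ is positive and gives $\dot z=\hat z-z$. Thus, once we enter the interior of a rectangle, we can reach and stabilize any point of that interior.

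By Theorem~\ref{thm:hyst} we can enter the rectangle at $\one$ from every initial state, and in the conflict case also the rectangle at $-\one$. In the conflict case $g_1(0)>0>g_2(0)$. So we enter the middle rectangle by heating to a state close to $0$ and then running briefly at $T=0$. Finally, in the agreement case a state near $-\one$ already lies inside the lower rectangle.
\end{proof}

\begin{example}
Take the diagonal game with $a_X=b_Y=9$ and $b_X=a_Y=1$. Give player~$1$ an extra $100$ when player~$2$ chooses $-1$, and give player~$2$ an extra $100$ when player~$1$ chooses $+1$. Then $SW=105+50(a-b)+5ab$. The pure equilibria have welfare $110$. The states chosen in \cite[Theorem~5]{ypb} are $(1,0)$ and $(0,-1)$, with welfare $155$. The optimum is $181.8$. It is approached next to the mixed equilibrium $(0.8,-0.8)$, which is unstable without control.
\end{example}

\subsection{Beyond These Mechanisms: Undecidability}

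Theorem~\ref{thm:hyst} assumes that the target is the greatest equilibrium, that the game is one of coordination, and that each player has two actions. The next theorem drops these hypotheses one at a time.

\begin{theorem}[Undecidability]\label{thm:undec}
There is a constant $n_0$ with the following property. Given a game with rational payoffs and a strict equilibrium $s$ that is its unique social optimum, it is undecidable whether $s$ is selectable, within each of these classes:
\begin{enumerate}
\item two-action coordination games with $n_0$ players in which $\one$ and $-\one$ are strict equilibria;
\item two-action games with $n_0$ players, with $s=\one$;
\item symmetric two-player supermodular games with action set $\{\pm1\}^{61}$ and exactly two pure equilibria, of which $s$ is the greater.
\end{enumerate}
In classes 1 and 2 the problem is complete for the recursively enumerable sets. Moreover, no algorithm approximates $\OPT$ within a constant factor on all two-action coordination games with positive rational payoffs.
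\end{theorem}

\begin{proof}
By Section~\ref{sec:eff} we may ignore social optimality. Appendix~\ref{app:many} reduces a complete recursively enumerable set to class~1 and proves the last claim. Renaming each $s_i$ as $+1$ gives class~2. Membership follows from Lemma~\ref{lem:reset}. Class~3 is treated in Appendix~\ref{app:two}.
\end{proof}

It does not suffice to embed a computation in the learning dynamics, because the designer can interfere with it at any time. In both constructions we show that interference is useless: on a negative instance, every schedule keeps the state in a set that is bounded away from the target.

\section{Applications}

\subsection{Taxation}

In the taxation model of \cite{wolpert,ypb}, a flat tax rate $\rho$ raises a base temperature $T_0$ to $T_0/(1-\rho)$. A cap on tax rates confines $T_i$ to an interval $[\underline T_i,\overline T_i]\subset(0,\infty)$. One tax rise and one tax cut per player are still optimal.

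\begin{proposition}
In a coordination game, let $m^*$ be the least solution of
\[
m_i=\tanh\max\{g_i(m)/\underline T_i,\ g_i(m)/\overline T_i\},\qquad i=1,\dots,n.
\]
If $m(0)\le m^*$, then $m(t)\le m^*$ under every schedule within these bounds. Conversely, for each compact set of initial states there is one schedule that gives $\liminf m(t)\ge m^*$. In it, player $i$ starts at $\overline T_i$ and switches at most once, to $\underline T_i$.
\end{proposition}

\begin{proof}
We use Kamke's comparison principle \cite{smith}: for a Lipschitz field whose $i$th component is nondecreasing in $z_j$ for $j\ne i$, a subsolution that starts below a solution stays below it. The field $f_i(z)=g_i(\tanh z)+\max\{-\underline T_iz_i,-\overline T_iz_i\}$ is of this kind, and its zeros are the solutions of the displayed system. Every controlled trajectory is a subsolution. This proves the first claim.

For large $Z$, the point $-Z\one$ lies below all zeros and all the given initial states, and $f(-Z\one)\ge0$. The solution from this point is therefore nondecreasing. It is bounded and stays below every zero, so it converges to the least zero. It is produced by the schedule that switches player $i$ when $z_i$ becomes positive. Under that same schedule, the trajectories from the given initial states stay above it.
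\end{proof}

\section{Connection to previous works}

Hysteresis along QRE branches was studied by Wolpert et al.\ \cite{wolpert}. Kianercy and Galstyan \cite{kg} classified the rest points of Q-learning in $2\times2$ games. The mechanisms that we extend are due to Yang et al.\ \cite{ypb}. Leonardos et al.\ \cite{lscp} developed a robust version for one population choosing between two technologies. Leonardos and Piliouras \cite{lp} proved convergence to QREs in weighted potential games of any size. Their theorems on selection concern $2\times2$ games, and they study selection in larger games experimentally.

Cascades are a standard tool for best-response dynamics under complementarities. See Morris \cite{morris} on contagion, Como et al.\ \cite{cdf} on forcing a set of players to adopt an action, and Neary \cite{neary} on extremal reachable equilibria. Our cascade follows this idea. The difference is that our designer cannot force an action, and can only hold a player near uniform play. A different control problem, in which one player steers the others through its own strategy, is studied by Zhang et al.\ \cite{zdd}.

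Finally, Andrade et al.\ \cite{afp} proved that uncontrolled replicator dynamics is Turing complete, and Hirota \cite{hirota} studies the noncomputability of its basin probabilities. Theorem~\ref{thm:undec} differs in that it quantifies over all schedules and holds for supermodular games. Its proof borrows three ideas. The encoding of Diophantine equations by elementary functions is due to Richardson \cite{richardson}, and the removal of $\pi$ from it to Laczkovich \cite{laczkovich}. Making a system monotone by adding a large term that vanishes on an invariant set goes back to Smale \cite{smale}. For two players we reduce from the emptiness problem for probabilistic automata, in the form proved by Rote \cite{rote}.

\section{Conclusion}

We have characterized when temperature control selects the greatest equilibrium of a two-action coordination game, and found the optimal long-run welfare in the $2\times2$ case. If any one hypothesis of the characterization is dropped, the selection problem becomes undecidable. Our undecidable games are large, and we have not tried to minimize $n_0$. The problem remains open for very small games, for pairwise network games and potential games with arbitrary targets, and for the greatest equilibrium of supermodular games with totally ordered action sets.

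\appendix

\section{The Welfare Bound for $2\times2$ Coordination Games}\label{app:opt}

We prove part 2 of Theorem~\ref{thm:opt}. Write $W=SW$ and $W^*=\max_SW$. The partial derivative $W_b$ depends only on $a$. Let $h_1(a)=W_b(a)$ if $aW_b(a)<0$, and $h_1(a)=0$ otherwise. Put
\[
V_1(a)=\int_{a^*}^a\frac{h_1(p)}{\alpha(1-p^2)}\,dp .
\]
Define $h_2(b)$ and $V_2(b)$ in the same way for player~$2$. Each $V_i$ is nondecreasing to the left of $0$ and nonincreasing to the right, so it is bounded above. Since $h_iz_i\le0$, equations \eqref{eq:2x2} and \eqref{eq:z} give, when $ab\neq0$,
\begin{equation}\label{eq:Vdot}
\dot V_1\ge h_1(a)(b-b^*),\qquad \dot V_2\ge h_2(b)(a-a^*).
\end{equation}

\begin{lemma}\label{lem:cert}
Suppose that $ab\ne0$ and $a\le a^*$. If $h_1(a)\ne0$, or $a<0$, or $b<0$, then $W\le W^*+\dot V_1$.
\end{lemma}

\begin{proof}
Recall that $b^*\le0$ in both cases. If $h_1(a)\ne0$, then $W-\dot V_1\le W(a,b^*)$, and $(a,b^*)\in S$. Otherwise $\dot V_1=0$ and $aW_b(a)\ge0$. If $a<0$, then $W\le W(a,-1)$, and $(a,-1)\in S$. If $a>0>b$, then $W\le W(a,0)$, and $(a,0)\in S$.
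\end{proof}

The lemma has a mirror image for $V_2$. It is obtained from $(a,b)\mapsto(b,a)$ in the agreement case, and from $(a,b)\mapsto(-b,-a)$ in the conflict case.

It suffices to find a locally Lipschitz function $V$ of the state, bounded above, with $W\le W^*+\dot V$ from some time on. We may ignore the times with $ab=0$. Indeed, at almost every time with $a=0$ we have $\dot z_1=0$, hence $b=b^*$, and hence also $\dot z_2=0$. Then $g_i=T_iz_i$ for both players, so the state is in $S$ and $\dot V=0$. The same holds for $b=0$.

\paragraph{Agreement.}
On $\{a>a^*,\,b>b^*\}$ both $g_i$ are positive. This region is invariant, and in it a coordinate increases while it is negative and then stays nonnegative. Suppose that the trajectory enters it. If both coordinates become nonnegative, the state stays in $S$. If, say, $a<0$ forever, then $\int(b-b^*)\,dt<\infty$, which forces $b^*=0$. Since $(a,0)\in S$ in that case, the bound follows.

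If the trajectory never enters this region, take $V=\min\{V_1(a\wedge0),V_2(b\wedge0)\}$. If $a\le a^*$ and $b\le b^*$, both versions of the lemma apply. If $b>b^*$, then $a\le a^*$ and $V_1(a)\le0\le V_2(b\wedge0)$. So $\dot V=\dot V_1$, and the lemma applies. The case $a>a^*$ is symmetric.

\paragraph{Conflict.}
On $\{a<0<b\}$ both $|z_i|$ decrease at a rate bounded away from zero. So this region is left in finite time and cannot be entered. On $\{a>a^*,\,b<b^*\}$ we have $\dot z_1\le\alpha(b-b^*)<0$ and $\dot z_2\ge\beta(a-a^*)>0$. This region cannot be entered either, and a trajectory that stays in it converges to $(a^*,b^*)\in S$. So we may assume that the trajectory avoids both regions. Take
\[
V=\max\{V_1(a\vee0),\,V_2(b\wedge0)\}+V_1(a\wedge0)+V_2(b\vee0).
\]
Note that $V_1\ge0$ on $[0,a^*]$ and $V_1\le0$ on $[a^*,1)$. Similarly, $V_2\ge0$ on $[b^*,0]$ and $V_2\le0$ on $(-1,b^*]$.

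Let $a>0>b$. If $a\le a^*$ and $b\ge b^*$, both versions of the lemma apply. If $b<b^*$, then $a\le a^*$, so $V_1$ attains the maximum and the lemma applies. The case $a>a^*$ is symmetric.

Let $a,b>0$. If $V_1(a)\le V_2(0)$ or $h_1(a)=0$, then $\dot V=\dot V_2$, and the mirror lemma applies. Otherwise $V_1(a)>0$, so $a<a^*$, and $\dot V=\dot V_1+\dot V_2$. The lemma applies because $h_1(a)\neq0$. Also $\dot V_2\ge0$ by \eqref{eq:Vdot}, because $h_2(b)\le0$. The case $a,b<0$ is symmetric. \qed

\section{Undecidability for Two-Action Coordination Games}\label{app:many}

Fix a complete recursively enumerable set $\mathcal H\subseteq\mathbb N$. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{mat}, there is an integer polynomial $p$ such that $a\in\mathcal H$ if and only if $p(a,\nu)=0$ for some $\nu\in\mathbb Z^r$. From $a$ we build first a curve, then a control system, and finally a game.

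\subsection{The curve}

\begin{lemma}\label{lem:curve}
There is a constant $d$ such that from $a$ we can compute a point $c\in\mathbb Q^d$ and rational multilinear polynomials $P_1,\dots,P_d,R$, nondecreasing in every variable on $[-1,1]^d$, with the following property. There are smooth functions $\phi:[0,1)\to[\frac35,\frac34]^d$ and $V:[0,1)\to\R$, with $\phi(0)=c$ and $0<V(\tau)\le1-\tau$, such that
\begin{enumerate}
\item each $\phi_k$ is either \emph{falling}, that is, equal to $\phi_0(\tau)=\frac23-\frac\tau{30}$, or \emph{rising}, that is, $\frac1{60}\le\phi_k'\le\frac1{20}$;
\item $\phi_k(1-\phi_k^2)P_k(\phi)=V\phi_k'$ for all $k$;
\item $R(\phi(\tau))>0$ for some $\tau$ if and only if $a\in\mathcal H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D\ge1$ bound the degree of $p$. For $y=(y_0,\dots,y_r)$ put $q(y)=y_0^Dp(a,y_1/y_0,\dots,y_r/y_0)$, which is a polynomial, and
\[
E(y)=1-(y_0-3)^2-q(y)^2-B(1+|y|^2)^D\sum_j\sin^2y_j .
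\]
If $p(a,\nu)=0$, then $E(\pi,\pi\nu)>0$. Conversely, let $E(y)>0$. Then $|y_0-3|<1$ and $|q(y)|<1$, and $y$ is within $\frac\pi2B^{-1/2}(1+|y|^2)^{-D/2}$ of a point $(\pi,\pi\nu)$ with $\nu\in\mathbb Z^r$. For a large integer $B$, computable from $a$, the mean value theorem gives $\pi^D|p(a,\nu)|=|q(\pi,\pi\nu)|<2$. So $p(a,\nu)=0$.

The curve $y_j(t)=t\sin(t^{2j+1})$, $t\ge0$, is dense in $\R^{r+1}$. To approach a given point, start at a large $t_0$. For $j=0,\dots,r$ in turn, increase $t$ by $O(t_0^{-2j})$ so that $y_j$ takes the required value. Since $y_i'=O(t_0^{2i+1})$, this moves each earlier coordinate by $O(1/t_0)$. Hence $f(t)=E(y(t))$ is positive somewhere if and only if $a\in\mathcal H$.

Let $w_1=f$. Let $w_2,\dots,w_{L-1}$ be the sines and cosines of the $t^{2j+1}$ and of the $y_j(t)$, and let $w_L=-\sum_{k<L}w_k$. Then $w(0)$ is integral. All $w_k$ and $w_k'$ are integer polynomials in $t,w_2,\dots,w_{L-1}$, of degree bounded independently of $a$. Put $\tau=t/(1+t)$ and $v(\tau)=(1-\tau)^Nw(t)$. For a large constant $N$, both $v$ and $v'=dv/d\tau$ have computable bounds on $[0,1)$. Choose a rational $\kappa>0$ with $|\kappa v_k|,|\kappa v_k'|\le\frac1{60}$, and set
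\[
\phi_0=\tfrac23-\tfrac\tau{30},\qquad \phi_k=\tfrac23+\tfrac\tau{30}+\kappa v_k\quad(1\le k\le L),\qquad R(\xi)=\xi_0+\xi_1-\tfrac43 .
\]
This gives properties 1 and 3.

For a large constant $M\ge1$, the function $(1-\tau)^Mv'$ is a polynomial in $(\tau,v)$. Also $(\tau,v)$ is a rational affine function of $\phi$. So with $V=(1-\tau)^M\prod_{k=0}^L\phi_k(1-\phi_k^2)$, property 2 holds for rational polynomials $P_k$ of bounded degree.

Now list every coordinate several times, and replace powers of a variable by products of distinct copies. This makes the $P_k$ multilinear. The form $\sum_{k=1}^L(\xi_0+\xi_k-\frac43)$, averaged over copies, vanishes on the curve and has a positive coefficient on every variable. Adding a large multiple of it makes each $P_k$ nondecreasing on the cube.
\end{proof}

\subsection{The control system}

Let $\lambda_k=1$ for falling and $\lambda_k=30$ for rising coordinates. For $h\in[0,1]^3$ and a constant $\epsilon>0$, consider
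\begin{equation}\label{eq:F}
\dot\xi_k=\epsilon(1-\xi_k^2)F_k(\xi,h),\qquad F_k=h_1\lambda_k(c_k-\xi_k)(\tfrac45-\xi_k)+h_2\,\xi_kP_k(\xi)+h_3\,\xi_kR(\xi).
\end{equation}
We call $h=(1,0,0)$, $(0,1,0)$ and $(0,0,1)$ the \emph{load}, \emph{run} and \emph{test} modes.

\begin{lemma}\label{lem:box}
\leavevmode
\begin{enumerate}
\item If $a\in\mathcal H$, then the three modes, used in this order, lead from $\xi=0$ arbitrarily close to $\one$.
\item If $a\notin\mathcal H$, then for every continuous $h(t)\in[0,1]^3$ there is a $C^1$ function $b(t)\in[\frac35,\frac34]^d$ such that $\beta_k=\artanh b_k$ satisfies $|\dot\beta_k|\le\epsilon$ and, for $\sigma=\pm1$,
\begin{equation}\label{eq:face}
\sigma\epsilon F_k(\xi,h)\le\dot\beta_k\qquad\text{whenever }\xi_k=\sigma b_k\text{ and }|\xi_j|\le b_j\text{ for all }j .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In the load mode $\xi\to c$. From $c$ the run mode follows $\phi$, and it reaches a point with $R>0$ in finite time. By continuity, the same is true from points near $c$. In the test mode all coordinates then increase to $1$, because $R$ is nondecreasing. This proves part~1.

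For part 2, let $J(\tau)=\tau(1-\phi_0^2)(\frac45-\phi_0)$, so that $0\le J\le\tau/5$. Solve $\dot\tau=\epsilon(h_2V-h_1J)$ with $\tau(0)=0$. The solution stays in $[0,1)$. Put $b=\phi(\tau)$. Then $|\dot\beta_k|\le\epsilon$, and we must show that
\[
\sigma(1-b_k^2)F_k(\xi,h)\le\phi_k'\,(h_2V-h_1J).
\]
We bound the coefficient of each $h_j$ on the left. That of $h_3$ is nonpositive, since $R(\xi)\le R(b)\le0$. That of $h_2$ is at most $b_k(1-b_k^2)P_k(b)=V\phi_k'$. For $h_1$, note first that $-\phi_k'J\ge-\tau/100$.
\begin{itemize}
\item If $\sigma=1$ and $k$ is falling, the coefficient equals $J/30=-\phi_k'J$.
\item If $\sigma=1$ and $k$ is rising, it is at most $-30\cdot\frac7{16}\cdot\frac\tau{60}\cdot\frac1{20}\le-\frac\tau{100}$.
\item If $\sigma=-1$, it is at most $-\frac7{16}$.\qedhere
\end{itemize}
\end{proof}

\subsection{The game}

There are four \emph{switch} players $(j,\sigma)$, with $j\in\{1,2\}$ and $\sigma=\pm1$. Their incentives are $g_{(j,\sigma)}=\sigma/2+m_{(3-j,\sigma)}$. We put $\eta_j=m_{(j,+)}$ and
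\[
h=\big(\eta_1,\ (1-\eta_1)\eta_2,\ 1-\eta_2\big).
\]
For each $k\le d$ there is a \emph{block} of eight players $(k,l,\sigma)$, with $l\in\{1,2,3,4\}$ and \emph{side} $\sigma=\pm1$. The pair $(k,l)$ has coordinates
\[
\xi_{kl}=\tfrac12(m_{(k,l,+)}-m_{(k,l,-)}),\qquad \chi_{kl}=\tfrac12(m_{(k,l,+)}+m_{(k,l,-)}).
\]

Let $\Lambda$ be a rational Lipschitz constant, in the maximum norm, for all $F_k(\cdot,h)$ on $[-1,1]^d$ with $h\in[0,1]^3$. Put
\[
\Psi_k(\xi,\chi,h)=F_k(\xi,h)-10\Lambda\,\xi_k\chi^2 .
\]
Each monomial has at most three factors $\xi_k$ or $\chi$. Replace them by the corresponding coordinates of distinct pairs $(k,l')$ with $l'\ne l$, and replace each $\xi_j$ with $j\neq k$ by $\xi_{j1}$. The result is a multilinear polynomial $\Psi_{kl}(m)$ that does not involve the pair $(k,l)$. Let an integer $K\ge1$ bound the absolute values of all partial derivatives of all $\Psi_{kl}$ on the cube.

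Let $\bar m^\sigma$ denote the average over side $\sigma$ of block $k$. For $i=(k,l,\sigma)$ define
\[
g_i^0=\bar m^++\bar m^--\tfrac13(m_i-\bar m^\sigma),\qquad g_i=g_i^0+\epsilon\Big(\sigma\Psi_{kl}+K\sum_{j\notin\text{block }k}m_j\Big).
\]
Thus $g_i^0$ gives weight $\frac13$ to each other player on the side of $i$, weight $\frac14$ to each player on the opposite side, and weight $0$ to $i$. Choose a rational $\epsilon>0$ such that $\epsilon K\le\frac1{40}$ and $|g_i-g_i^0|\le\frac1{40}$ on the cube.

We obtain a coordination game with $n_0=8d+4$ players, in which $\one$ and $-\one$ are strict equilibria. In the target $s$, every player chooses its own sign $\sigma$. At $s$ both $g_i^0$ and the sum vanish, $h=(1,0,0)$, and $\Psi_{kl}=\lambda_k(1-c_k)/5>0$. The switch players have $g_{(j,\sigma)}=3\sigma/2$. So $s$ is a strict equilibrium.

\begin{proposition}
If $a\in\mathcal H$, then $s$ is selectable.
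\end{proposition}

\begin{proof}
Start from the uniform state. Give all block players one temperature, and give $(j,+)$ and $(j,-)$ one temperature for each $j$. Then the relations $m_{(k,l,\sigma)}=\sigma\xi_k$ and $m_{(j,\sigma)}=\sigma\eta_j$ are preserved. When the blocks have temperature $0$, the vector $\xi$ obeys \eqref{eq:F}.

First keep the blocks hot and the switches at temperature $0$, until $\xi\approx0$ and $\eta\approx(1,1)$. Then cool the blocks to $0$. Later heat the switch pair $1$, and later still also the pair $2$. As the initial wait and the high temperatures tend to infinity, $h$ converges in $L^1$ to load, run and test phases of any prescribed lengths. By Lemma~\ref{lem:box} and continuity, for every $Z$ we can reach a state with $\artanh\xi_k>Z$ for all $k$.

Now set $T=0$ for time $\sqrt Z$. Afterwards $\artanh\eta_j\ge\sqrt Z/2$ and $\artanh\xi_k\ge Z-\sqrt Z$. These states tend to $s$ as $Z\to\infty$, and Lemma~\ref{lem:reset} applies.
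\end{proof}

\begin{proposition}\label{prop:no}
If $a\notin\mathcal H$, then from the uniform state $|\xi_{kl}(t)|\le\frac34$ for all $k,l,t$, under every schedule. In particular, $s$ is not selectable.
\end{proposition}

\begin{proof}
The $\eta_j$ stay nonnegative, because $g_{(j,+)}\ge\frac12$ while they are. So $h(t)\in[0,1]^3$. Take $b$ and $\beta$ from Lemma~\ref{lem:box}. With the maximum and minimum of $z$ taken over block $k$, define
\[
e_k=\min\{\max z,\ -\min z,\ \max z-\min z-2\beta_k\},\qquad e=\max\{0,e_1,\dots,e_d\}.
\]
If the first or second term in $e_k$ is at most $e$, then $|\xi_{kl}|\le(1+e)/2$. If the third is, then $|\xi_{kl}|\le\tanh(\beta_k+e/2)$, since $\tanh u-\tanh v\le2\tanh\frac{u-v}2$ for $u\ge v$. In all cases
\begin{equation}\label{eq:read}
|\xi_{kl}|\le b_k+e .
\end{equation}
We have $e(0)=0$. By Gronwall's inequality, it suffices to show that $\dot e\le Ce$ for a constant $C$ whenever $0<e\le\frac1{20}$.

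Let $e=e_k$, and let the players $i$ and $j$ attain the maximum and the minimum in block $k$. Then $z_i>0>z_j$. Hence $\dot z_i\le g_i$ and $\dot z_j\ge g_j$, whatever the temperatures are.

\emph{Case 1: $e=z_i$.} Then $z_j\le-2\beta_k$, so $m_j\le-\frac35$, and all players in the block have $m\le e$. Hence $\dot e\le2e-\frac14\cdot\frac35+\frac1{40}\le2e$. The case $e=-z_j$ is symmetric.

In the remaining cases $e=z_i-z_j-2\beta_k$, so $\dot e\le g_i-g_j-2\dot\beta_k$. Also $m_i-m_j\ge\tanh(z_i-z_j)\ge\frac35$.

\emph{Case 2: $i$ and $j$ are on the same side.} Then $g_i^0-g_j^0=-\frac13(m_i-m_j)\le-\frac15$. The other terms total at most $\frac4{40}$, so $\dot e\le0$.

\emph{Case 3: $i$ is on side $\sigma$ and $j$ is on side $-\sigma$.} Let $\Theta=4(m_i-\bar m^\sigma)+4(\bar m^{-\sigma}-m_j)\ge0$. Then $g_i^0-g_j^0=-\Theta/12$, and the sums over players outside the block cancel. In the two $\Psi$ terms, replace all values on side $\sigma$ by $m_i$ and all values on side $-\sigma$ by $m_j$. This moves the argument by $\Theta$ in the $\ell_1$ norm, so it changes $g_i-g_j$ by at most $2\epsilon K\Theta\le\Theta/12$. With $\gamma=(m_i-m_j)/2\ge\frac3{10}$ and $\chi=(m_i+m_j)/2$, we obtain
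\begin{equation}\label{eq:case3}
g_i-g_j\le2\epsilon\big(\sigma F_k(\xi,h)-3\Lambda\chi^2\big),
\end{equation}
where $\xi_k=\sigma\gamma$ and $\xi_{k'}=\xi_{k'1}$ for $k'\ne k$.

Let $b'=\tanh\frac{z_i-z_j}2$, so that $b_k\le b'\le b_k+e\le\frac45$. The addition formula for $\tanh$ gives
\[
\frac{2\gamma}{1+\gamma^2-\chi^2}=\frac{2b'}{1+b'^2},\qquad\text{that is,}\qquad (b'-\gamma)(1-b'\gamma)=b'\chi^2 .
\]
Hence $0\le b'-\gamma\le3\chi^2$. Together with \eqref{eq:read}, this shows that $\xi$ is within $e+3\chi^2$ of a point to which \eqref{eq:face} applies. So $\sigma\epsilon F_k(\xi,h)\le\dot\beta_k+\epsilon\Lambda(e+3\chi^2)$. Now \eqref{eq:case3} gives $\dot e\le2\epsilon\Lambda e$.
\end{proof}

This completes the reduction. For the claim about approximation, use the positive payoffs $m_ig_i+3$ together with the bonus $M$ of Section~\ref{sec:eff}. If $a\in\mathcal H$, then $\OPT\ge nM$. Otherwise, by Proposition~\ref{prop:no}, each of the $4d$ block pairs plays its part of $s$ with probability at most $((1+\xi_{kl})/2)^2\le(7/8)^2$ at all times. So $\OPT\le n\big(6+M(7/8)^{8d-2}\big)$. We can make $d$ as large as we like by listing more copies in Lemma~\ref{lem:curve}. For large $d$ and $M$, the ratio of the two bounds exceeds any given constant.

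\section{Undecidability for Two-Player Supermodular Games}\label{app:two}

The following problem is undecidable for $d=18$ \cite[Theorem~1(c)]{rote}. We are given rational stochastic $d\times d$ matrices $M_1,M_2$, a rational probability vector $\pi$, and $f\in\{0,1\}^d$. With $v=f-\frac1{18}\one$, is there a product $M_w$ of the two matrices such that $\pi^TM_wv>0$? We allow the empty product.

\subsection{The game}

For $c\in[-1,1]$, $m\in[-1,1]^d$ and $r=1,\dots,6$, define
\begin{gather*}
B_r(c)=(1-c)\prod_{r'\in\{1,\dots,6\}\setminus\{r\}}(7c-r')^2,\qquad \psi_k(c,m)=(m_k-c)\prod_{j\ne k}(1+m_j),\\
\Phi^0=B_3v+B_4M_1\psi+B_5M_2\psi,\qquad R=\Lambda(B_1+B_6)\,\pi^T\psi,\qquad \Phi=\Phi^0+R\one .
\end{gather*}
Here $\Lambda=7(C+2)$, where $C$ is an integer with $\|\Phi^0\|_\infty\le C(1-c)$ on the cube. The polynomials $\Phi$ and $R$ are multilinear in $m$, have degree at most $12$ in $c$, and vanish at $c=1$.

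An action consists of $61$ signs: twelve \emph{clocks} $c_l$, eighteen \emph{data} coordinates $m_k$, their \emph{mirrors} $\bar c_l$ and $\bar m_k$, and a \emph{flag}. Make $\Phi$ and $R$ multilinear by replacing $c^j$ with $c_1\cdots c_j$, and put
\[
\Sigma=K\sum_l(1-c_l)\sum_k(m_k+\bar m_k)+K'\sum_l(c_l+\bar c_l).
\]
The payoff of an action $a$ against $a'$ is $\sum_ja_jg_j(a')$, where
\[
g_{c_l}=1,\quad g_{\bar c_l}=-1,\quad g_{m_k}=1+\Phi_k+\Sigma,\quad g_{\bar m_k}=-1-\Phi_k+\Sigma,\quad g_{\rm flag}=R+\Sigma+a'_{\rm flag}.
\]
When all clocks are $+1$, no $g_j$ depends on the data or their mirrors. At other pure actions, a large $K$ makes every $g_j$ nondecreasing in these coordinates. A large $K'$ then does the same for the clocks and their mirrors. So the game is supermodular.

In any equilibrium the clocks are $+1$ and their mirrors are $-1$. Then $\Phi=R=\Sigma=0$, so the data are $+1$ and their mirrors are $-1$, and the two flags play a pure coordination game. Hence there are exactly two pure equilibria, both strict. The target $s$ is the greater one, with both flags $+1$.

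Payoffs are additive over a player's coordinates. So from the uniform state each player uses a product distribution, and each coordinate obeys \eqref{eq:z} at its owner's temperature. By uniqueness of solutions, a player's clocks stay equal and each mirror stays opposite to its original. Thus $\Sigma=0$ along the trajectory. Write $\theta$ for the $z$-value of a clock, $\theta+y_k$ for that of $m_k$, and $\zeta$ for that of the flag. Marking the opponent by primes, we get
\begin{equation}\label{eq:two}
\dot\theta=1-T\theta,\qquad \dot y=\Phi(\theta',y')-Ty,\qquad \dot\zeta=R(\theta',y')+\tanh\zeta'-T\zeta .
\end{equation}
Substituting $c=\tanh\theta$ and $m_k=\tanh(\theta+y_k)$ gives
\begin{equation}\label{eq:psi}
\psi_k=\omega\,(1-e^{-2y_k}),\qquad \omega=\tfrac12(1-c)\prod_j(1+m_j)>0 .
\end{equation}

\subsection{Negative instances}

Suppose that $\pi^TM_wv\le0$ for all $w$. The closed convex cone $\mathcal K=\{y:\pi^TM_wy\le0\text{ for all }w\}$ contains $v$ and all nonpositive vectors, and $M_1,M_2$ map it into itself. If $y\in\mathcal K$, then $\psi\le2\omega y$ by \eqref{eq:psi}, so $\psi\in\mathcal K$. It follows that $R\le0$ and $\Phi\in\mathcal K$. Under any schedule,
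\[
(y,\zeta)(t)=\int_0^te^{-\int_\tau^tT}\,\big(\Phi(\theta',y'),\ R(\theta',y')+\tanh\zeta'\big)(\tau)\,d\tau .
\]
So all Picard iterates from $0$ lie in $\mathcal K\times(-\infty,0]$ for both players, and so does the solution. Hence $\zeta\le0$ forever, and $s$ is not selectable.

\subsection{Positive instances}

Suppose that $\pi^TM_wv>0$ for some $w$. Let $\mathcal R$ be the closure of the set of states of \eqref{eq:two} reachable from $0$. By continuity, $\mathcal R$ is invariant under every schedule. It is also invariant under \emph{rescaling} one player's $(\theta,y,\zeta)$ by a factor in $(0,1]$, since this is a limit of short pulses of high temperature.

Say that a player is \emph{at level $r$} if $\theta=\theta_r:=\artanh(r/7)$. The temperature $1/\theta_r$ holds it there. At level $r$ we have $B_r>0$, and all other $B_{r'}$ vanish. In particular, a player at level $2$ has $\Phi=R=0$.

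\paragraph{Phase 1: Multiplying the matrices.}
Consider the states of $\mathcal R$ in which one player, the \emph{receiver}, is at level $2$. Such states exist. Call the other player the \emph{sender}, and let $\mathcal D$ consist of the positive multiples of its vectors $y$ in these states.

Take such a state and hold the receiver at level $2$. The sender's $y$ then changes only by positive factors. Bring the sender to a level $r\ge3$, by waiting or by rescaling, and hold it there. If $r=3$, the receiver's vector $y'$ tends to a positive multiple of $v$. For $r=4,5,6$, put $N_4=M_1$, $N_5=M_2$ and $N_6=\one\pi^T$. The sender's vector decays like $e^{-t/\theta_r}$, so \eqref{eq:psi} gives
\[
\dot y'=\kappa e^{-t/\theta_r}N_ry(0)+O(e^{-2t/\theta_r})-y'/\theta_2
\]
with $\kappa>0$. Since $1/\theta_2>1/\theta_r$, the vector $e^{t/\theta_r}y'(t)$ tends to a positive multiple of $N_ry(0)$.

At any time we may rescale the sender to level $2$. This exchanges the roles and shows that $y'(t)\in\mathcal D$. So the closure of $\mathcal D$ contains $v$ and is invariant under $N_4,N_5,N_6$. It therefore contains $N_6M_wv=(\pi^TM_wv)\one$. Hence $\mathcal D$ contains a strictly positive vector. One more step with $r=6$ gives a state of $\mathcal R$ in which both $y$ and $y'$ are strictly positive.

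\paragraph{Phase 2: Amplifying the result.}
Rescale both players to level $1$ and hold them there. Let $\mu>0$ be the least coordinate of $y$ and $y'$. Here $\omega\ge\frac37$, so $\psi_k\ge\frac13\min\{\mu,1\}$. Also $B_1\ge3$ and $1/\theta_1\le7$. Hence
\[
R\ge\Lambda\min\{\mu,1\},\qquad \dot\mu\ge\Lambda\min\{\mu,1\}-7\mu .
\]
So $\liminf\mu\ge\Lambda/7=C+2$. Eventually $\dot\zeta\ge\Lambda-1-\zeta/\theta_1$, and likewise for $\zeta'$. We wait until $\mu>C+1$ and $\zeta,\zeta'>0$.

\paragraph{Phase 3: Cooling.}
Set both temperatures to $0$. While $y$ and $y'$ are positive, $R\ge0$. The total effect of $\Phi^0$ on a coordinate is at most $C\int_0^\infty(1-\tanh\theta)\,d\theta=C\ln2$. So $y$ and $y'$ stay positive forever. Then $\dot\zeta\ge\tanh\zeta'$ and $\dot\zeta'\ge\tanh\zeta$. Hence $\theta$, $\theta+y_k$ and $\zeta$ tend to infinity for both players, and the state tends to $s$. By Lemma~\ref{lem:reset}, $s$ is selectable. \qed

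\end{document}
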